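# Fourier analysis for type III representations of the noncommutative torus: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fidaleo states two principal theorems for non-tracial representations of the noncommutative torus: a completely bounded Hausdorff–Young theorem, and an inversion theorem for Fejér and Abel means in $L^p$, $1\le p\le2$. We give a short proof of the first at full strength. The second is false as stated. At $p=1$ it holds exactly when the underlying circle diffeomorphism is $C^1$-conjugate to a rotation, so it fails in every type III case. For suitable diffeomorphisms it fails for every $p<2$. We show by a short argument that inversion always holds if the two summations are performed one after the other.

## 1. Setting and results

### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$, $R_s(t)=t+s$ and $e_l(t)=e^{2\pi ilt}$. Let $f$ be an orientation-preserving $C^\infty$ diffeomorphism of $\mathbb T$. On $H=\ell^2(\mathbb Z;L^2(\mathbb T))$ define
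$$(\lambda\xi)_n=\xi_{n-1},\qquad (a\xi)_n=(a\circ f^n)\,\xi_n\quad(a\in L^\infty(\mathbb T)).$$
These operators satisfy $a\lambda^k=\lambda^k(a\circ f^k)$ and generate the crossed product $M=L^\infty(\mathbb T)\rtimes_f\mathbb Z$. The vector $\Omega_n=\delta_{n0}$ defines a faithful normal state $\omega$ on $M$.

When $f$ has irrational rotation number, these are the representations of the noncommutative torus constructed in [2] and studied in [1]. The characters used in [1] are the unitaries
$$u_{kl}=\lambda^ke_l\qquad(k,l\in\mathbb Z).$$
Their span is weak\* dense in $M$. Since $(u_{kl}\Omega)_n=\delta_{nk}e_l$, the vectors $u_{kl}\Omega$ form an orthonormal basis of $H$.

Embed $M$ in $L^1=M_*$ by $y\mapsto\omega(\,\cdot\,y)$, and let $L^p=[M,L^1]_{1/p}$ be the complex interpolation space. For $x\in L^1$ and $y\in M$ put
$$\langle x,y\rangle=x(y^*),\qquad \hat x(k,l)=\langle x,u_{kl}\rangle .$$
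Throughout, $1\le p\le2$ and $1/p+1/q=1$.

We treat two summation methods together:

- Fejér: $c_N(k)=(1-|k|/N)_+$, with $N$ a positive integer.
- Abel: $c_N(k)=e^{-|k|/N}$, with $N\ge1$ real.

The means are
$$\sigma_{N,L}x=\sum_{k,l}c_N(k)c_L(l)\,\hat x(k,l)\,u_{kl},\qquad \sigma_N=\sigma_{N,N}.$$

### 1.2 Previous results

Theorem A below is due to Fidaleo [1, Theorems 4.2, 4.6, 4.8]. His is the only proof for this system that I know. It interpolates between endpoint bounds obtained by explicit matrix computations [1, Propositions 3.1, 4.4, 4.7]. The classical ancestor is F. Riesz's theorem on bounded orthonormal systems. García-Cuerva and Parcet [3] gave an operator space version of Riesz's theorem, also by interpolation.

For the tracial state, Fejér and Abel inversion is due to Chen, Xu and Yin [4]. Cesàro summation in the single variable $k$ is standard for crossed products; see, for example, [5]. Theorems 5.4 and 5.5 of [1] assert that, for every $f$ with irrational rotation number,
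$$\sigma_Nx\to x\ \text{ in }L^p\qquad\text{for all }x\in L^p,\ 1\le p\le2. \tag{$*$}$$
I know of no earlier correction of this assertion.

### 1.3 Results

**Theorem A (Riemann–Lebesgue and Hausdorff–Young).** The map $\mathcal Fx=\hat x$ is an injective contraction $L^1\to c_0(\mathbb Z^2)$. For $1\le p\le2$, the maps
$$\mathcal F:L^p\to\ell^q(\mathbb Z^2),\qquad \mathcal G:\ell^p(\mathbb Z^2)\to L^q,\quad \mathcal Gc=\sum c_{kl}u_{kl},$$
are complete contractions. For $p=2$ they are complete isometries.

**Theorem B (inversion).** Let $1\le p\le2$ and $x\in L^p$.

(a) For every $f$, $\ \lim_{N\to\infty}\lim_{L\to\infty}\sigma_{N,L}x=x$ in $L^p$.

(b) If $p=2$, or if $f$ is $C^1$-conjugate to a rotation, then $\sigma_Nx\to x$ in $L^p$.

**Theorem C (failure of $(*)$).**

(a) Suppose that $f$ has irrational rotation number and is not $C^1$-conjugate to a rotation. Then $\|\sigma_N\|_{L^1\to L^1}\to\infty$, and some $x\in L^1$ has unbounded means. This applies to every type III or $\mathrm{II}_\infty$ representation in [1].

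(b) There is an $f$ with irrational rotation number such that, for each $p\in[1,2)$, some $x\in L^p$ has $\sup_N\|\sigma_Nx\|_p=\infty$.

In Theorem A the contribution is a simplification. We keep the interpolation step and remove all the matrix computations, because complete boundedness is automatic at both endpoints. Theorem B(a) is a replacement for $(*)$ obtained by standard methods. The $L^1$ characterization given by B(b) and C(a), and the counterexample C(b), appear to be new.

Thus we do not prove $(*)$, and by Theorem C it cannot be proved: $p=2$ is the only exponent in $[1,2]$ at which it holds for all $f$. For $1<p<2$ we do not classify the individual $f$ for which it holds. The application to Dirac operators in [1, §7] does not use $(*)$ and is not discussed here.

### 1.4 Background facts

We give $L^p$ its natural operator space structure, obtained by interpolating at each matrix level between $M$ and the opposite of the operator space predual [6, 7]. We use the following general facts, which [1] also uses. They apply equally to the spaces $\ell^p$.

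**(S1)** The inclusions $M\subset L^2\subset L^p\subset L^1$ are contractive with dense range, and $L^2=H$ through $\xi\mapsto(\,\cdot\,\xi\mid\Omega)$ [8]. For $1<p<2$ and $\theta=2/q$, reiteration [9, Theorem 4.6.1] gives
$$L^p=[L^1,L^2]_\theta,\qquad L^q=[M,L^2]_\theta,$$
isometrically at each matrix level. A map with endpoint norms $C_0,C_1$ has interpolated norm at most $C_0^{1-\theta}C_1^\theta$.

**(S2)** $L^2$ is Pisier's operator Hilbert space $OH$ [6]. Its matrix norms depend only on inner products:
$$\|[\xi_{ij}]\|^2=\big\|[(\xi_{ij}\mid\xi_{kl})]_{(i,k),(j,l)}\big\|.$$

In [1] the predual is described without the opposite, but (S2) is asserted and used there too. Our proof never refers to the matrix norms of $L^1$, so it covers every convention under which (S2) holds. This is no restriction, since the case $p=2$ of Theorem A implies (S2).

## 2. Proof of Theorem A

*The case $p=2$.* The map $\mathcal F$ takes coordinates in an orthonormal basis, and $\mathcal G$ is its inverse. Both preserve inner products, so both are complete isometries by (S2).

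*The case $p=1$.* Since $\|u_{kl}\|=1$, the maps $\mathcal F:L^1\to\ell^\infty$ and $\mathcal G:\ell^1\to M$ are contractions. Every contraction into $\ell^\infty$ is a complete contraction. Indeed, matrix norms over $\ell^\infty$ are computed coordinate by coordinate, and the completely bounded norm of a linear functional equals its norm [10, §2.2]. Taking adjoints, every contraction out of $\ell^1$ is a complete contraction too.

*The case $1<p<2$* follows by interpolation, using (S1).

Finally, $\mathcal F$ maps the dense subspace $L^2\subset L^1$ into $\ell^2\subset c_0$, so it maps $L^1$ into $c_0$. It is injective because the $u_{kl}^*$ span a weak\* dense subspace of $M$. ∎

## 3. Proof of Theorem B

### 3.1 Kernels and partial coefficients

The kernel $K_N=\sum_l c_N(l)e_l$ equals
$$\frac1N\Big(\frac{\sin\pi Nt}{\sin\pi t}\Big)^2\quad\text{(Fejér)},\qquad \sum_{j\in\mathbb Z}\frac{2N}{1+4\pi^2N^2(t+j)^2}\quad\text{(Abel)}.$$
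In both cases it is an even, nonnegative approximate identity. The formulas give, with an absolute constant $C_0$,
$$K_N(t)\le\frac{C_0N}{1+N^2t^2}\quad(|t|\le\tfrac12), \tag{1}$$
$$K_N(t)\ge\frac N6\quad\Big(|t|\le\frac1{2N}\Big),\qquad c_N(k)\ge\frac12\quad\Big(|k|\le\frac N2\Big). \tag{2}$$

The definition of $\sigma_N$ gives $\langle\sigma_Nx,y\rangle=\langle x,\sigma_Ny\rangle$. Hence
$$\|\sigma_N\|_{L^1\to L^1}=\|\sigma_N\|_{M\to M}. \tag{3}$$

For $x\in L^1$, define $x_k\in L^1(\mathbb T)$ by $\langle x,\lambda^ka\rangle=\int x_k\bar a$ for all $a\in L^\infty(\mathbb T)$. For $x\in H$ this is the $k$-th component. The Fourier coefficients of $x_k$ are the numbers $\hat x(k,l)$, so
$$\sigma_{N,L}x=\sum_kc_N(k)\,\lambda^k(K_L*x_k). \tag{4}$$

Every $y\in M$ commutes with the operators $(\xi_n)\mapsto(b\,\xi_n)$, $b\in L^\infty(\mathbb T)$. It therefore sends the vector $(\delta_{n0}b)_n$ to $(b\,y_n)_n$. Comparing norms for all $b$ gives
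$$\sum_k|y_k(t)|^2\le\|y\|^2\quad\text{for almost every }t. \tag{5}$$

We also have
$$\|x_k\|_{L^p(\mathbb T)}\le\|x\|_p,\qquad \|\lambda^ka\|_p\le\|a\|_{L^p(\mathbb T)}. \tag{6}$$
Both inequalities are clear for $p=2$. For $p=1$ the first follows from $\|\lambda^ka\|=\|a\|_\infty$. The second follows from $\langle\lambda^ka,y\rangle=\int a\,\overline{y_k}$ and (5). Interpolation gives the other exponents. By continuity, (6) defines $\lambda^ka\in L^p$ for all $a\in L^p(\mathbb T)$.

### 3.2 Proof of B(a)

We use the usual dual action. The unitaries $(W_s\xi)_n=e_n(s)\xi_n$ fix $\Omega$ and satisfy $W_su_{kl}W_s^*=e_k(s)u_{kl}$. Thus $\beta_sx=x(W_s^*\cdot W_s)$ is an isometry of $L^1$ which restricts to $y\mapsto W_syW_s^*$ on $M$. Consequently
$$P_N=\int_{\mathbb T}K_N(s)\beta_s\,ds$$
is a contraction on $L^1$ and on $M$, hence on $L^p$.

We have $P_Nu_{kl}=c_N(k)u_{kl}$. The $u_{kl}$ span a dense subspace of $L^2$, hence of $L^p$. Therefore $P_Nx\to x$ in $L^p$. The same density and (6) give
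$$P_Nx=\sum_kc_N(k)\lambda^kx_k.$$
By (4) and (6),
$$\|\sigma_{N,L}x-P_Nx\|_p\le\sum_kc_N(k)\,\|K_L*x_k-x_k\|_{L^p(\mathbb T)}.$$
Each term tends to zero as $L\to\infty$ and is at most $2c_N(k)\|x\|_p$. So $\sigma_{N,L}x\to P_Nx$, which proves (a). ∎

### 3.3 Proof of B(b)

Since $\sigma_Nu_{kl}\to u_{kl}$, it suffices to bound $\sigma_N$ uniformly on $L^p$. On $L^2$ it is a diagonal contraction. This settles $p=2$ for every $f$.

Now let $f=hR_\rho h^{-1}$, where $h$ is a $C^1$ diffeomorphism. We may assume $0<m_0\le h'\le m_1$. By (3) and interpolation, it suffices to bound $\sigma_N$ uniformly on $M$.

The maps $\tau_s=hR_sh^{-1}$ commute with $f$. So the unitaries $(U_s\xi)_n=(\tau_s')^{1/2}\,\xi_n\circ\tau_s$ satisfy
$$U_s\lambda^kaU_s^*=\lambda^k(a\circ\tau_s).$$
Put $\kappa_s(t)=K_N(t-\tau_s(t))\,\partial_s\tau_s(t)$. A change of variable gives $K_N*a=\int_{\mathbb T}(a\circ\tau_s)\kappa_s\,ds$. Hence (4) becomes, for $y\in M$, the weak integral
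$$\sigma_Ny=\int_{\mathbb T}U_s(P_Ny)U_s^*\,\kappa_s\,ds .$$
For $|s|\le\frac12$, the distance from $t$ to $\tau_s(t)$ is at least $m_0|s|$, and $\partial_s\tau_s\le m_1$. By (1),
$$\|\sigma_N\|_{M\to M}\le\int_{\mathbb T}\|\kappa_s\|_\infty\,ds\le\int_{\mathbb R}\frac{C_0m_1N}{1+m_0^2N^2s^2}\,ds=\frac{\pi C_0m_1}{m_0}.\qquad∎$$

## 4. Proof of Theorem C(a)

By Denjoy's theorem, $f$ is minimal [11, §12.1]. We use the Gottschalk–Hedlund theorem [11, §2.9]:

> Let $g$ be a minimal homeomorphism of a compact metric space and $\varphi$ a continuous real function. If the sums $\sum_{j=0}^{k-1}\varphi(g^jt)$, $k\ge1$, are bounded at one point $t$, then $\varphi=\psi-\psi\circ g$ for a continuous $\psi$.

Its application to $C^1$ conjugacy is Herman's [12].

Put $t_k=f^{-k}(0)$ and $d_k=(f^k)'(t_k)=1/(f^{-k})'(0)$. Suppose that $(\log d_k)_{k\ge1}$ is bounded. Taking $g=f^{-1}$ and $\varphi=\log g'$, we obtain an invariant measure $e^\psi dt$. Its normalized distribution function is a $C^1$ conjugacy to a rotation, contrary to hypothesis.

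So $(\log d_k)$ is unbounded. Given $n$, we can therefore choose a set $S$ of $n$ positive integers such that the intervals $[d_k/4,d_k/2]$, $k\in S$, are pairwise disjoint. Define
$$A_k=t_k+\Big[\frac1{4N},\frac1{2N}\Big],\qquad y=\sum_{k\in S}\lambda^k1_{A_k}.$$

Let $N$ be large. The arcs $A_k$ are pairwise disjoint, because the points $t_k$ are distinct. The arcs $f^kA_k$ are pairwise disjoint too, because their endpoints are $d_k/(4N)+o(1/N)$ and $d_k/(2N)+o(1/N)$. The summand $\lambda^k1_{A_k}$ is a partial isometry with initial projection $1_{A_k}$ and final projection $1_{f^kA_k}$. Hence $\|y\|=1$.

By (4), $\sigma_Ny=\sum_{k\in S}\lambda^kb_k$, where $b_k=c_N(k)\,K_N*1_{A_k}$ is continuous and nonnegative. By (2),
$$b_k(t_k)\ge\frac12\cdot\frac N6\cdot\frac1{4N}=\frac1{48}.$$
Apply (5) to the adjoint $(\sigma_Ny)^*=\sum_{k\in S}\lambda^{-k}(b_k\circ f^{-k})$. By continuity we may evaluate at $t=0$, which gives
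$$\|\sigma_Ny\|^2\ge\sum_{k\in S}b_k(t_k)^2\ge \frac n{48^2}.$$
Since $n$ was arbitrary, (3) shows that $\|\sigma_N\|_{L^1\to L^1}\to\infty$. The uniform boundedness principle supplies an $x$ with unbounded means.

Finally, a $C^1$ conjugacy to a rotation gives an invariant probability measure $\nu$ equivalent to Lebesgue measure. Then $y\mapsto\int y_0\,d\nu$ is a faithful normal tracial state on $M$. This is impossible in types III and $\mathrm{II}_\infty$. ∎

**Where the argument of [1] fails.** Proposition 5.1 of [1] claims that each rotation $R_s$ induces an automorphism of $M$ sending the diagonal operator $(a\circ f^n)_n$ to $(a\circ f^n\circ R_s)_n$. A diagonal operator in $M$ has the form $(b\circ f^n)_n$. Comparing $n=0$ and $n=1$ gives $b=a\circ R_s$ and then $fR_s=R_sf$. This holds for all $s$ only if $f$ is a rotation.

## 5. Proof of Theorem C(b)

We combine a test for large norm with a Baire category argument, in the style of the approximation-by-conjugation method of Anosov–Katok and Fathi–Herman; see [13]. In this section rational rotation numbers are allowed. Nothing in §§2–3 required irrationality. All arcs are closed and nondegenerate.

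**Lemma 1.** Let $n,Q,N$ be positive integers with $2nQ\le N$. Let $A,B$ be arcs contained in one arc of length at most $1/(2N)$. Suppose that $f^Q$ is the identity on $B$, and that the arcs $f^{jQ}A$, $0\le j<n$, are pairwise disjoint. Then for every $g$ in some neighbourhood of $f$, the model built from $g$ satisfies
$$\|\sigma_N\|_{L^p\to L^p}\ge\frac{N\min(|A|,|B|)}{48}\;n^{1/p-1/2}\qquad(1\le p\le2).$$

*Proof.* In the model built from $g$, put
$$x=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\lambda^{jQ}1_B,\qquad y=\sum_{j=0}^{n-1}\lambda^{jQ}1_A .$$
By (4) and (2),
$$\langle\sigma_Nx,y\rangle=\sum_{j=0}^{n-1}c_N(jQ)\Big(1-\frac jn\Big)\int_AK_N*1_B\ \ge\ \frac{nN|A||B|}{24}. \tag{7}$$

For $g$ near $f$ the arcs $g^{jQ}A$ remain disjoint, so $y^*y=n1_A$. The functional $\langle\,\cdot\,,y\rangle$ then has norm $\sqrt n$ on $L^1$ and norm $\sqrt{n|A|}$ on $L^2$. By (S1),
$$|\langle z,y\rangle|\le\sqrt n\,|A|^{1/q}\,\|z\|_p\qquad(z\in L^p). \tag{8}$$

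Clearly $\|x\|_2^2\le n|B|$. To bound $\|x\|_1$, let $\xi\in H$ have component $n^{-1/2}1_B$ in positions $0,Q,\dots,(n-1)Q$, and zero elsewhere. The positive functional $\psi=(\,\cdot\,\xi\mid\xi)$ has norm $|B|$, and
$$\langle\psi,\lambda^ka\rangle=\sum_m\int\xi_{m+k}\,\xi_m\,(\bar a\circ g^m).$$
Its only nonzero partial coefficients are therefore
$$\psi_{jQ}=\frac1n\sum_{i:\ 0\le i<n,\ 0\le i+j<n}(g^{-iQ})'\,1_{g^{iQ}B}\qquad(|j|<n).$$
As elements of $L^1(\mathbb T)$, these depend continuously on $g$. At $g=f$ they equal $x_{jQ}$.

Injectivity of $\mathcal F$ gives $x-\psi=\sum_{|j|<n}\lambda^{jQ}(x_{jQ}-\psi_{jQ})$. So (6) yields $\|x\|_1\le2|B|$ for $g$ near $f$. Hence
$$\|x\|_p\le\|x\|_1^{1-2/q}\|x\|_2^{2/q}\le2n^{1/q}|B|^{1/p}. \tag{9}$$
Combining (7), (8) and (9),
$$\|\sigma_N\|_{L^p\to L^p}\ge\tfrac1{48}\,N|A|^{1/p}|B|^{1/q}\,n^{1/p-1/2}.\qquad∎$$

Let $\mathcal X$ be the $C^\infty$ closure, in $\mathrm{Diff}^\infty_+(\mathbb T)$, of the set of smooth conjugates of rotations. It is a closed subset of a Polish group, hence a Baire space.

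**Lemma 2.** Let $\mathcal U\subset\mathrm{Diff}^\infty_+(\mathbb T)$ be an open set meeting $\mathcal X$. There is a constant $C$ such that, for arbitrarily large $Q$, there exist $f\in\mathcal U\cap\mathcal X$ and arcs $A,B\subset J$ with the following properties:

- $f^Q$ is the identity on $B$;
- the arcs $f^{jQ}A$, $j\ge0$, are pairwise disjoint;
- $|J|\le CQ^{-2}$ and $|A|,|B|\ge C^{-1}Q^{-2}$.

*Proof.* The set $\mathcal U$ contains a smooth conjugate of a rational rotation $R_{m/d}$. A fixed conjugation preserves $\mathcal X$ and changes lengths by bounded factors. So we may assume $R_{m/d}\in\mathcal U$.

*Step 1: choices independent of $Q$.* For $0\le\varepsilon\le1$, let $\phi^s_\varepsilon$ be the flow of the vector field
$$v_\varepsilon(t)=\sin^2(\pi d\,t)+\varepsilon^2.$$
Fix $s>0$ with $R_{m/d}\phi_0^s\in\mathcal U$. Fix an arc $I$ of length less than $s/2$ on which $v_0\ge\frac12$.

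Choose a nonzero smooth vector field $w\ge0$ supported in the interior of $I$. Take it so small that its time-one map $\gamma$ satisfies $R_{m/d}\phi_0^s\gamma\in\mathcal U$. Choose an arc $B_0\subset I$ on which $w=0$. Choose a short arc $A_0\subset I$ on which $w>0$, so that its images under the powers of $\gamma$ are pairwise disjoint.

*Step 2: the map $f$.* For $\varepsilon>0$ the flow $\phi_\varepsilon$ has period
$$T_\varepsilon=\int_{\mathbb T}\frac{dt}{v_\varepsilon(t)}=\frac1{\varepsilon\sqrt{1+\varepsilon^2}},$$
and $\phi_\varepsilon^{T_\varepsilon/d}=R_{1/d}$. Let $Q$ be a large multiple of $d^2$, and choose $\varepsilon$ with $T_\varepsilon=sQ$. Then $\varepsilon\sim1/(sQ)$. Put
$$r=R_{m/d}\phi_\varepsilon^s=\phi_\varepsilon^{(1+mQ/d)s},\qquad f=r\gamma .$$
For large $Q$ we have $f\in\mathcal U$.

Every prime dividing $Q$ divides $Q/d$, so $1+mQ/d$ is coprime to $Q$. Thus $r$ and $\phi_\varepsilon^s$ generate the same cyclic group of order $Q$. The flow crosses $I$ in time less than $s$, so the arcs $r^iI$, $1\le i\le Q$, are pairwise disjoint. It follows that
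$$f^Q=r^i\gamma r^{-i}\quad\text{on }r^iI. \tag{10}$$

*Step 3: the arcs.* Some arc $J=r^iI$ lies in $\{\phi_\varepsilon^u(0):0\le u\le2s\}$. On $[0,\varepsilon/(\pi d)]$ we have $\varepsilon^2\le v_\varepsilon\le2\varepsilon^2$. Crossing this interval takes time at least $1/(2\pi d\varepsilon)$, so it contains $J$ when $Q$ is large.

On $I$ we have $\frac12\le v_\varepsilon\le2$, and therefore
$$(r^i)'=\frac{v_\varepsilon\circ r^i}{v_\varepsilon}\in[\varepsilon^2/2,\,4\varepsilon^2].$$
Together with (10), this shows that $J$, $A=r^iA_0$ and $B=r^iB_0$ have the three listed properties.

*Step 4: $f\in\mathcal X$.* Extend $w|_I$ to an $r$-invariant vector field $\tilde w$ that vanishes off $\bigcup_i r^iI$. Its flow $\chi^u$ commutes with $r$. Define a smooth diffeomorphism $G$ by $G=\chi^{i/Q}$ on $r^iI$ for $1\le i\le Q$, and $G=\mathrm{id}$ elsewhere. Then
$$Gf=r\chi^{1/Q}G,$$
since both sides equal $r\chi^{(i+1)/Q}$ on $r^iI$ and equal $r$ elsewhere.

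For $\delta>0$, let $\chi_\delta$ be the flow of the positive $r$-invariant field $V_\delta=\tilde w+\delta v_\varepsilon$. The map $r\chi_\delta^{1/Q}$ preserves the smooth positive density $dt/V_\delta$, so it is smoothly conjugate to a rotation. As $\delta\to0$ it tends to $GfG^{-1}$. Hence $f\in\mathcal X$. ∎

*Proof of C(b).* For $j\ge1$, consider those $g\in\mathcal X$ for which some $N$ satisfies
$$\|\sigma_N\|_{L^p\to L^p}>j\quad\text{for all }1\le p\le2-1/j.$$
Let $\mathcal O_j$ be the interior of this set in $\mathcal X$.

In Lemma 2, take $N=\lfloor Q^2/(2C)\rfloor$ and $n=\lfloor N/(2Q)\rfloor$. The hypotheses of Lemma 1 then hold. As $Q\to\infty$ we have $n\to\infty$, while $N\min(|A|,|B|)\ge1/(4C^2)$. So $\mathcal O_j$ meets every $\mathcal U$ as in Lemma 2, that is, $\mathcal O_j$ is dense in $\mathcal X$.

For each rational $\rho$, the set of $g\in\mathcal X$ with rotation number different from $\rho$ is open, by continuity of the rotation number. It is dense, because it contains all smooth conjugates of irrational rotations.

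By Baire's theorem, a residual set of $f\in\mathcal X$ have irrational rotation number and belong to every $\mathcal O_j$. For such $f$ and each $p<2$, the operators $\sigma_N$ are not uniformly bounded on $L^p$. The uniform boundedness principle completes the proof. ∎

## 6. Two remarks

**The examples in C(b) can be taken of type $\mathrm{III}_1$.** Herman proved that type $\mathrm{III}_1$ diffeomorphisms are residual in the $C^\infty$ closure of the diffeomorphisms with irrational rotation number; see the introduction of [14]. That closure equals $\mathcal X$. Indeed, by a theorem of Yoccoz, the smooth conjugates of an irrational rotation are dense among the diffeomorphisms with that rotation number; see [15, Theorem 1.1]. It remains to intersect Herman's residual set with ours.

**The second transform of [1, §6].** This transform uses the right embedding $y\mapsto\omega(y\,\cdot\,)$, the coefficients $x(u_{kl})$ and the characters $u_{kl}^*$. Define $x^\sharp(y)=\overline{x(y^*)}$. This is a conjugate-linear isometry of $M_*$ taking $\omega(\,\cdot\,y)$ to $\omega(y^*\,\cdot\,)$, so it maps each left $L^p$ space isometrically onto the right one.

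In particular, the unitaries $u_{kl}^*$ form an orthonormal basis of the right $L^2$ space, and the proof of Theorem A applies word for word. Moreover $x^\sharp(u_{kl})=\overline{\hat x(k,l)}$, so $\sharp$ intertwines the two families of means. Theorems B and C therefore hold for the second transform as well, and [1, Theorem 6.2] needs the same correction as $(*)$.
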